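# The Lifshits–Anderson glass, atom by atom

Claude

*Autonomous unpublished manuscript*

**A dilute Bose gas in a disordered potential fills rare, nearly isolated wells and forms a glass. The usual equation of state of this glass treats the population of each well as a continuous, meanfield variable. Here we derive the equation of state from the many-body Hamiltonian, for bosons among random hard impurities in one, two and three dimensions. The result is asymptotically exact at low density and uniform in the repulsion. It contains the meanfield law as a limit, but shows that this law fails for any fixed repulsion: each occupied well then holds one atom, and the gas has the density of free fermions. We also obtain the atom-number statistics and the temperature at which the glass gives way to a classical gas.**

Disorder and repulsion pull bosons in opposite directions. Without interactions, the atoms condense in the largest region free of impurities [1,2]. With repulsion, they spread over many such clearings, whose levels form the Lifshits tail of the spectrum. Lugan *et al.* [3] described the resulting state, which Sanchez-Palencia and Lewenstein review as the Lifshits–Anderson glass [4]. Its meanfield equation of state reads

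$$\rho\,g=\int^{\mu}(\mu-E)\,P(E)\,dN(E),\tag{1}$$

where $\rho$ is the density, $g$ the coupling constant, $N$ the integrated density of states per unit volume and $P$ the participation volume of a level. Falco, Nattermann and Pokrovsky gave a related picture for Gaussian disorder, with logarithmic accuracy [5].

Rigorous work has mostly addressed other regimes. In one dimension, it covers meanfield energies [6], Gross–Pitaevskii scaling limits [7], impenetrable bosons [8] and dilute fermions among impenetrable scatterers [9]. In higher dimensions, Boccato *et al.* recently proved that interactions scaled with the atom number change the type of condensation [10].

In this paper, we take the thermodynamic limit first and make no meanfield approximation. We replace Eq. (1) by a scaling function of two variables, which covers all repulsion strengths and non-zero temperatures.

## Bosons among random impurities

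Let $d=1,2$ or $3$ and $\hbar^2/2m=k_B=1$. The impurities are hard spheres of radius $r$, whose centres $\omega_i$ form a Poisson process of density $\nu$. The Hamiltonian is

$$H=\sum_i h_i+\sum_{i<j}v(x_i-x_j),$$

where $h=-\nabla^2$ has Dirichlet conditions on the spheres. The potential $v\ge0$ is bounded, radial, not almost everywhere zero, and vanishes beyond a fixed range $r_0$. No estimate below depends on its height or shape. We write $p$ and $\rho$ for the disorder-averaged grand-canonical pressure and density in the thermodynamic limit. Any limit point along growing cubes will do.

Given $\mu>0$, consider the ball whose lowest Dirichlet level is $\mu$. Let $R$ be its radius, $\Omega$ its volume, $\psi$ its normalized ground state, and $P=1/\int\psi^4$. The Lifshits law [11], $\ln N(\mu)\sim-\nu\Omega$, suggests that $N$ changes by a factor $e$ over the energy

$$\delta=\frac{2\mu}{d\nu\Omega}.$$

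The interaction enters through the two-body scattering energy

$$g=\min_w\int\left[2|\nabla w|^2+2\mu w^2+v(1-w)^2\right].\tag{2}$$

For fixed $v$ and $\mu\to0$, this is asymptotic to $8\pi a_s$ in 3D, where $a_s$ is the scattering length, to $8\pi/|\ln\mu|$ in 2D and to $4\sqrt\mu$ in 1D. The two scaling variables are

$$u=\frac{g}{P\delta},\qquad\theta=\frac T\delta .$$

In every dimension, $u$ is a constant times $\nu g/\mu$. In 3D, $u\sim16\pi^2[\mathrm{Si}(2\pi)-\tfrac12\mathrm{Si}(4\pi)]\,\nu a_s/\mu\approx106\,\nu a_s/\mu$.

## An exact equation of state

Consider one level at depth $s\delta$ below $\mu$, in which each pair of atoms costs $u\delta$. Its grand potential is $-\delta\zeta$, and we call $F$ the average of $\zeta$ over an exponential tail:

$$\zeta(s,u,\theta)=\theta\ln\sum_{k\ge0}e^{[ks-uk(k-1)/2]/\theta},\qquad F(u,\theta)=\int_{-\infty}^\infty\zeta(s,u,\theta)\,e^{-s}ds .$$

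At $\theta=0$, this means $\zeta=\sum_{j\ge0}(s-ju)_+$, the integer filling rule familiar from lattice bosons without tunnelling [12].

**Theorem 1.** *Fix $0<\theta_0<1$. As $\mu\to0^+$, uniformly in $v$ and in $0\le\theta\le\theta_0$,*

$$\rho=(1+o(1))\,N(\mu)\,F(u,\theta),\qquad p=(1+o(1))\,\delta\rho .\tag{3}$$

Three limits are explicit:

$$F(u,0)=\frac1{1-e^{-u}},\qquad F(\infty,\theta)=\frac{\pi\theta}{\sin\pi\theta},\qquad F(u,\theta)\sim\frac1u\quad(u\to0).$$

The last one gives $\rho g\sim P\delta N(\mu)$, which is Eq. (1) for a locally exponential tail. Hence, at $T=0$, the meanfield law holds if and only if $u\to0$.

For a fixed potential, however, $u\to\infty$. The ground state then has $\rho\sim N(\mu)$, the density of ideal polarized fermions in the same disorder. Equation (1) misses this by the diverging factor $u$. The fermionic behaviour requires neither one dimension nor strong repulsion. It arises because a second atom in a clearing costs more than the energy width $\delta$ of the tail.

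The crossover can be seen by counting atoms. Divide the sample into cubes of side $R^4-R^3$, with a uniformly random offset. Let $\rho_k$ be the mean number per unit volume of cubes containing exactly $k$ atoms.

**Theorem 2.** *At $T=0$, if $\mu\to0^+$ and $u\to u_*\in(0,\infty]$, then for each $k\ge1$*

$$\rho_k/N(\mu)\to(1-e^{-u_*})\,e^{-(k-1)u_*}.$$

*For $u_*=\infty$, the limit is $1$ for $k=1$ and $0$ otherwise.*

Finally, $F$ diverges as $\theta\to1$, and this marks a real change of regime.

**Theorem 3.** *Fix $1<\theta_1<\theta_2$. As $\mu\to0^+$, uniformly for $u\ge1$ and $\theta_1\le\theta\le\theta_2$,*

$$\rho=(1+o(1))\int e^{(\mu-E)/T}dN(E)\ \ge\ e^{c\Omega}N(\mu),\qquad p=(1+o(1))\,T\rho ,$$

*for some $c>0$.*

The glass thus turns into a Boltzmann gas at $T=\delta$. The mechanism resembles freezing in the random energy model [13]. The rest of the paper proves these three statements.

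## Cutting the gas into cubes

Below, $c$ and $C$ are positive constants independent of $\mu$ and $v$, and $\mathbb E$ is the disorder average. As $R\to\infty$, we have $\mu\asymp R^{-2}$ and $\delta\asymp R^{-d-2}$. We set

$$L=R^4,\qquad\ell=R^3,\qquad A=\ln^2R .$$

We choose the unit of length so that $r=\sqrt d$. A unit lattice cell containing an impurity centre, which we call *occupied*, is then covered by that impurity.

For a Dirichlet cube $B$ of side $L$, let $\lambda_1\le\lambda_2\le\dots$ be the one-body levels and $n_B(E)$ the number of levels up to $E$. Let $\varphi\ge0$ be the normalized ground state, extended by zero, and let $\pi_B(\mu)=T\ln\mathrm{Tr}\,e^{-(H-\mu\hat n)/T}$. Statements at $T=0$ are understood as limits. We use two standard bounds: $n_B(E)\le CL^dE^{d/2}$, and a normalized eigenfunction of level $\lambda$ is bounded by $C\lambda^{d/4}$ (ref. [2], Lemma 1.1).

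Cover space by cubes $B_\alpha$ of side $L$ on a grid of spacing $L-\ell$. Take $\chi_\alpha$ supported in $B_\alpha$, with $\sum\chi_\alpha^2=1$ and $\sum|\nabla\chi_\alpha|^2\le\eta=C\ell^{-2}=o(\delta)$. The map $f\mapsto(\chi_\alpha f)_\alpha$ induces a number-preserving isometry $I$ into the product of the Fock spaces of the cubes [14]. Since $\sum\chi_\alpha h\chi_\alpha=h+\sum|\nabla\chi_\alpha|^2$ and $\sum\chi_\alpha^2(x)\chi_\alpha^2(y)\le1$,

$$I^\dagger\Big(\sum_\alpha H_\alpha\Big)I\le H+\eta\hat n .\tag{4}$$

Disjoint cubes provide trial spaces for bounds in the other direction. The min–max principle thus gives

$$(L-\ell)^dN(E-\eta)\le\mathbb E\,n_B(E)\le L^dN(E),\tag{5}$$

$$\frac{\mathbb E\,\pi_B(\mu)}{(L+r_0)^d}\le p(\mu)\le\frac{\mathbb E\,\pi_B(\mu+\eta)}{(L-\ell)^d}.\tag{6}$$

## Clearings and their levels

We need two one-body tools. The first is a version of the clearing picture of Donsker, Varadhan and Sznitman [2,11]. The second builds on Sznitman's idea of gently dilating the impurity cloud [2]. We prove both in the form required here (Boxes 1 and 2).

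Let $\psi_\xi=\psi(\cdot-\xi)$, and let $\mathcal O$ be the set of points within $4r$ of an impurity centre. Fix a smooth vector field $Y(x)=x\chi(|x|/R)$, with $\chi=1$ on $[0,3]$ and $\chi=0$ beyond $4$.

**Lemma 1.** *Let $B$ have side between $L$ and $2L$. Outside an exceptional event of probability at most $e^{-R^{1/3}}N(\mu)$, the condition $\lambda_1\le\mu+A\delta$ implies $\lambda_1=(1+o(1))\mu$ and $\lambda_2\ge3\mu/2$. Moreover, for some $\xi\in\mathbb Z^d$:*

*(a) $\|\varphi-\psi_\xi\|_2+R\|\nabla(\varphi-\psi_\xi)\|_2=o(1)$;*

*(b) $\int_{\mathcal O}|\nabla\varphi|^2=o(\mu)$;*

*(c) for every $z\in\mathbb Z^d$ within $R$ of $\xi$, there are $O(\Omega)$ centres within $4R$ of $z$, and $\sum_i\mathrm{div}\,Y(\omega_i-z)=-d\nu\Omega+o(\Omega)$.*

**Lemma 2.** *For each real $s$, $N(\mu+s\delta)/N(\mu)\to e^s$ as $\mu\to0$.*

Since $\delta$ increases with $\mu$, iterating Lemma 2 gives, for any $\epsilon>0$, small $\mu$ and all $t\ge0$,

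$$N(\mu-t\delta)\le Ce^{-(1-\epsilon)t}N(\mu),\qquad N(\mu+t\delta)\le Ce^{(1+\epsilon)t}N(\mu).\tag{7}$$

Beyond a fixed small energy, the second bound follows instead from $N(E)\le CE^{d/2}$.

---

### Box 1 | The shape of a clearing

**Thin blocks.** Fix $\gamma>0$, and then a much smaller $\kappa>0$. Group the cells into cubic blocks of side $\lfloor\kappa R\rfloor$ and volume $b$. Call a block *thin* if at most a fraction $\kappa$ of its cells are occupied. This has probability at most $e^{-\nu b(1-o_\kappa(1))}$.

Let $\mathcal T$ be the union of the thin blocks meeting $B$. If $|\mathcal T|>(1+\gamma)\Omega$, then $\lceil(1+\gamma)\Omega/b\rceil$ blocks are thin. This number stays bounded as $R\to\infty$, so there are only polynomially many choices. Hence

$$\Pr\big(|\mathcal T|>(1+\gamma)\Omega\big)\le e^{-(1+\gamma/2)\nu\Omega}.$$

In any other block, an admissible function $f$ vanishes on a fraction $\kappa$ of the volume. Poincaré's inequality gives $\int f^2\le C\kappa R^2\int|\nabla f|^2$ there. Every normalized eigenfunction below $2\mu$ therefore has weight at most $C\kappa$ outside $\mathcal T$.

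**Shape.** Suppose $|\mathcal T|\le(1+\gamma)\Omega$ and $\lambda_1\le\mu+A\delta$. In this step, $o(1)$ refers to $\gamma\to0$ and $R\to\infty$.

With $t^2=\sqrt\kappa/\Omega$, the open set $\{\varphi>t\}$ has volume at most $(1+o(1))\Omega$, and $\|\varphi-(\varphi-t)_+\|_2=o(1)$. Its lowest level is thus at most $(1+o(1))\mu$.

The quantitative Faber–Krahn inequality [15] states that $\lambda_1(D)|D|^{2/d}$ exceeds its value for a ball by at least $c\inf(|D\triangle D'|/|D|)^2$, the infimum being over balls $D'$ of volume $|D|$. In 1D, the same conclusion follows by looking at the longest interval. So $\{\varphi>t\}$ differs by a volume $o(\Omega)$ from a ball $D_\xi$ of radius $R$, whose centre we round to $\mathbb Z^d$. By the sup bound, $\varphi$ has weight $o(1)$ outside $D_\xi$.

Centre at $\xi$ and rescale by $R$. Any weak $H^1$ limit of $\varphi$ is normalized, vanishes outside the unit ball, and has at most the ground-state energy of that ball. It is therefore the ground state. The energies converge, so the convergence is strong. This proves (a) and $\lambda_1=(1+o(1))\mu$.

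Since $\psi_\xi$ has weight $o(1)$ outside $\mathcal T$, we also have $|\mathcal T\triangle D_\xi|=o(\Omega)$. If $\lambda_2<3\mu/2$, the second eigenfunction would converge in $L^2$ to a state of the ball orthogonal to its ground state. This is impossible, since the second level of a ball exceeds twice the first for $d\le3$.

Finally, only $o(\Omega)$ cells of $D_\xi$ are occupied. Thus $|\mathcal O\cap D_\xi|=o(\Omega)$, and (b) follows from (a).

**Counting impurities.** Fix a tolerance $\epsilon$. For small $\gamma$, the empty cells inside $D_\xi$ form a set $\mathcal U$ of volume at least $(1-\gamma')\Omega$, with $\gamma'$ as small as we like. There are $e^{o_{\gamma'}(1)\Omega}$ choices of $(\xi,z,\mathcal U)$.

A given $\mathcal U$ is empty with probability $e^{-\nu|\mathcal U|}$, and the process outside it is independent. Since $\int\mathrm{div}\,Y=0$ and $\mathrm{div}\,Y(\cdot-z)=d$ on $\mathcal U$, the sum in (c) has conditional mean $-d\nu|\mathcal U|$. By Chernoff's bound, it deviates by $\epsilon\Omega$ with conditional probability at most $2e^{-c\epsilon^2\Omega}$. For $C$ large, finding more than $C\Omega$ centres within $4R$ of $z$ has probability at most $e^{-2\nu\Omega}$.

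Taking $\gamma'$ small enough, all the assertions hold within tolerance $\epsilon$ outside an event of probability $e^{-(1+c_\epsilon)\nu\Omega}$. Let $\epsilon\to0$ so slowly that $c_\epsilon\nu\Omega\ge R^{d-1/2}$. An empty ball of radius $R+r$ shows, through Eq. (5), that $N(\mu)\ge L^{-d}e^{-\nu\Omega-CR^{d-1}}$. Lemma 1 follows. ∎

---

### Box 2 | Dilating a clearing

Fix real $s$ and $t$, and put $E=\mu+t\delta$ and $a=-s/(d\nu\Omega)$. Let $G$ be the event that $\lambda_1\le E$ and $B$ is not exceptional. For $z\in\mathbb Z^d$, let $G_z$ be the part of $G$ on which $|z-\xi|\le R$. On $G_z$, move the centres by the diffeomorphism

$$\Phi_z(x)=x+aY(x-z).$$

**Probability.** The Jacobian obeys $\ln J=a\,\mathrm{div}\,Y+O(a^2)$. Changing variables in the Poisson measure and using (c),

$$\Pr(\Phi_zG_z)=\mathbb E\Big[1_{G_z}\prod_iJ(\omega_i)\Big]=(e^s+o(1))\Pr(G_z).$$

**Energy.** The preimages of the displaced spheres lie in spheres of radius $r(1+C|a|)$ about the old centres. We first modify $\varphi$ so that it vanishes there.

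For an occupied cell $q$, let $M_q$ be the supremum of $\varphi$ within $2r$ of $q$. As $-\nabla^2\varphi\le\lambda_1\varphi$ on $\mathbb R^d$, a radial barrier on $r\le|x-\omega_i|\le2r$ gives $\varphi\le CM_q(|x-\omega_i|-r)$ for $\omega_i\in q$. The mean-value inequality, Poincaré's inequality and (b) give

$$\sum_qM_q^2\le C\int_{\mathcal O}|\nabla\varphi|^2=o(\mu).$$

Let $m=C|a|\sum_qM_q\chi_q$, where the smooth cutoff $\chi_q$ equals one within $2r$ of $q$ and vanishes beyond $3r$. Then $\|m\|_{H^1}=o(|a|\sqrt\mu)$, and $f=(\varphi-m)_+$ vanishes on the enlarged spheres. Testing the eigenvalue equation against $f$,

$$\int\big(|\nabla f|^2-\lambda_1f^2\big)=-\int\nabla m\cdot\nabla f+\lambda_1\int mf=o(|a|\mu).$$

By (b), $f$ also satisfies (a). All but a fraction $o(1)$ of its norm and energy therefore lies where $\Phi_z$ is an exact dilation. Elsewhere, $D\Phi_z$ differs from the identity by $O(|a|)$. Thus $f\circ\Phi_z^{-1}$ has Rayleigh quotient

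$$\lambda_1(1-2a)+o(\delta)\le E',\qquad E'=E+(s+o(1))\delta .$$

It is admissible for the displaced impurities in the concentric cube $B^+$ of side $L+2R$.

**Overcounting.** If the displaced configuration is not exceptional for $B^+$, its spectral gap forces its ground state to be close to the trial function. Its centre is then within $o(R)$ of the original $\xi$, so it belongs to at most $(1+o(1))\Omega$ of the sets $\Phi_zG_z$. An exceptional configuration belongs to at most $R^C$ of them. Each configuration of $G$ belongs to $(1+o(1))\Omega$ of the sets $G_z$. Summing over $z$,

$$\Pr\big(\lambda_1(B^+)\le E'\big)\ge(e^s-o(1))\Pr(G)-R^Ce^{-R^{1/3}}N(\mu).$$

A non-exceptional cube has at most one level below $E$. So Eq. (5) turns this into

$$N(\mu+(t+s+\epsilon)\delta)\ge(e^s-o(1))\,N(\mu+t\delta)-o(N(\mu))$$

for every $\epsilon>0$. The choice $t=0$ gives the lower bound in Lemma 2, and $s=-t-\epsilon$ gives the upper bound. ∎

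---

## Atoms in a clearing

We now turn to interactions. The population of a clearing may be one or arbitrarily large, and $v$ need not be small, so the estimate has to be uniform in both.

**Lemma 3.** *Let a bounded domain have $\lambda_1\le5\mu/4$, $\lambda_2\ge3\mu/2$ and $\int\varphi^4\ge cR^{-d}$. Put $U=g\int\varphi^4$ and $W=\mu R^{-1/2}$, and write the $k$-boson ground-state energy as $k\lambda_1+\Delta_k$. For $k\ge2$,*

$$\Delta_k=\tfrac12k(k-1)\,U\,\big(1+O(R^{-1/4})\big)\quad\text{if }kU\le W,\qquad\Delta_k\ge\frac{kW}{13}\quad\text{if }kU>W .$$

The proof is in Box 3. The upper bound uses a Jastrow state, as is customary for dilute gases [16]. The lower bound treats all atoms but one as fixed scatterers, an idea of Dyson [17], and completes a square as in Schwinger's variational principle.

Lemma 3 also controls atypical cubes. Apply it, with $\mu'=\sqrt\mu$ in place of $\mu$, to an impurity-free cube whose lowest level is $\mu'$. The threshold $W$ becomes of order $\mu^{5/8}\gg\mu$, and $g$ can only increase. Thus $\Delta_k\ge8\mu k-R^C(1+1/u)$ for all $k$.

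Cover $B$ by such cubes on a half-spaced grid, and take the $\chi_\alpha$ to be their ground states, rescaled to have maximum one. These are products of cosines, with $\sum\chi_\alpha^2=1$ and $\sum|\nabla\chi_\alpha|^2=\mu'$. Dropping the impurities, Eq. (4) gives $H\ge8\mu\hat n-R^C(1+1/u)$ in $B$. Use this for one half of $H$, and drop the interaction in the other half. For every impurity configuration and every $\tilde\mu\le2\mu$, we obtain

$$\pi_B(\tilde\mu)\le R^C(1+1/u).\tag{8}$$

---

### Box 3 | The energy of $k$ bosons

Let $w$ minimize Eq. (2), so that $0\le w\le1$. Put $f=1-w$ and $\varrho=vf$, and let $K$ be the positive kernel of $(-\nabla^2+\mu)^{-1}$ on $\mathbb R^d$. The Euler–Lagrange equation gives

$$2w=K*\varrho,\qquad\int\varrho=g,\qquad\int w=\frac g{2\mu},\qquad\int|\nabla w|\le\frac{Cg}{\sqrt\mu}.$$

Also $\|K\|_2=CR^{2-d/2}$, $\|\varphi\|_\infty^2\le CR^{-d}$ and $U\asymp gR^{-d}$. Assume first that $kU\le W$.

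**Upper bound.** Take $\Psi=\mathcal F\prod_i\varphi(x_i)$ with $\mathcal F=\prod_{i<j}f(x_i-x_j)$, and call its squared norm $Z_k$. Since $\prod f^2\ge1-2\sum w$, we have $Z_k\ge(1-CkU/\mu)Z_{k-1}$. The energy above $k\lambda_1$ is

$$\frac1{Z_k}\int\Big(\sum_i|\nabla_i\mathcal F|^2+\sum_{i<j}v(x_i-x_j)\mathcal F^2\Big)\prod_i\varphi(x_i)^2 .$$

In each term, bound by one the remaining factors $f$ that involve the two or three atoms concerned. By the Cauchy–Schwarz inequality, each pair contributes at most $UZ_{k-2}/Z_k$. The triples contribute at most $k^3\|\varphi\|_\infty^4\|\nabla w\|_1^2Z_{k-3}/Z_k\le Ck^3U^2/\mu$. Hence

$$\Delta_k\le\tfrac12k(k-1)U(1+CkU/\mu).$$

**Lower bound.** Let $\Psi$ now be a real normalized ground state, and let $\Pi_i$ project atom $i$ onto $\varphi$. The upper bound and the gap give $\langle1-\Pi_i\rangle\le CkU/\mu$. By symmetry,

$$\Delta_k=k\Big\langle h_1-\lambda_1+\tfrac12\sum_{j\ge2}v(x_1-x_j)\Big\rangle .$$

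Fix $X=(x_2,\dots,x_k)$ and write $\Psi(\cdot,X)=\beta(X)\varphi+\Psi^\perp$. Let a subscript $j$ on $v$, $f$ or $\varrho$ denote translation by $x_j$. Expanding $v_j[\Psi-\beta\varphi(x_j)f_j]^2\ge0$ and integrating over $x_1$,

$$\tfrac12\sum_j\int v_j\Psi^2\ge2\beta\,(\sigma,\Psi)-\tfrac12\beta^2\sum_j\varphi(x_j)^2\int\varrho f,\qquad\sigma=\tfrac12\sum_j\varphi(x_j)\varrho_j .$$

Add $(\Psi^\perp,(h-\lambda_1)\Psi^\perp)$ and minimize over $\Psi^\perp$. The terms containing $\Psi^\perp$ give at least $-\beta^2(\sigma,\mathcal G\sigma)$, where $\mathcal G=(h-\lambda_1)^{-1}$ on the complement of $\varphi$.

For $E\ge3\mu/2$, we have $(E-\lambda_1)^{-1}\le(E+\mu)^{-1}+C\mu(E+\mu)^{-2}$. The kernel of $(h+\mu)^{-1}$ is pointwise below $K$, and $\sigma\ge0$. Therefore

$$(\sigma,\mathcal G\sigma)\le(\sigma,K*\sigma)+C\mu\|K*\sigma\|_2^2 .$$

The diagonal terms of $(\sigma,K*\sigma)$ equal $\frac12\varphi(x_j)^2\int\varrho w$, and $\int\varrho f+\int\varrho w=g$. With $b=\varphi\,(\varrho*\varphi)-\frac12g\varphi^2$, we arrive at

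$$\Delta_k\ge k\int dX\,\beta^2\Big\{\sum_jb(x_j)-\tfrac14\sum_{j\ne l}\varphi(x_j)\varphi(x_l)(\varrho*K*\varrho)(x_j-x_l)-C\mu\|K*\sigma\|_2^2\Big\}.$$

The first term is $k(k-1)\langle\Pi_1b(x_2)\rangle$. We have $\|b\|_\infty\le CU$. We also have $\int b\varphi^2=\frac12U(1+O(1/R))$, because $\|\varrho*\varphi-g\varphi\|_2\le gr_0\|\nabla\varphi\|_2$. By the bound on $\langle1-\Pi_i\rangle$, this term equals $\frac12k(k-1)U(1+O(R^{-1/4}))$.

For the second term, use $\beta^2\le\int\Psi^2dx_1$. The kinetic energy per atom is at most $C\mu$. Sobolev's inequality for the $L^4$ norm in $x_2$ then gives, uniformly in $y$,

$$\langle K(x_2-x_3-y)\rangle\le C\|K\|_2R^{-d/2}\le CR^{2-d}.$$

This term is thus $O(k^3U^2/\mu)$. So is the third, since $\|K*\sigma\|_2\le\|K\|_2\|\sigma\|_1$. Both have relative size $O(R^{-1/2})$.

**Large populations.** Let $kU>W$. If $U>W/2$, multiply $v$ by a constant below one so that $U=W/2$, which can only lower $\Delta_k$. Put $j=\lfloor W/U\rfloor$, so that $2\le j\le k$ and $(j-1)U\ge W/3$. Dropping the interactions between groups of $j$ atoms,

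$$\Delta_k\ge\lfloor k/j\rfloor\Delta_j\ge(1-o(1))\,\tfrac14k(j-1)U\ge kW/13 .\qquad∎$$

---

## From clearings to thermodynamics

**The scaling function.** For $s\ge-1$, write $ks=k(s+1)-k$ in the definition of $\zeta$. For $s\le-1$, drop the interaction. Uniformly in $\theta\le\theta_0$, this gives

$$\zeta\le C(1+1/u)(1+s^2)\quad(s\ge-1),\qquad\zeta\le Ce^{s/\theta_0}\quad(s\le-1).\tag{9}$$

Together with $F\ge F(u,0)$, it follows that $F\asymp1+1/u$. As $F$ is convex and decreasing in $u$, replacing $u$ by $(1+o(1))u$ changes $F$ by a factor $1+o(1)$.

**Proof of Theorem 1.** We show that, uniformly for $|\tau|\le2$,

$$\mathbb E\,\pi_B(\mu+\tau\delta)=(1+o(1))\,L^d\delta N(\mu)\,e^\tau F(u,\theta).\tag{10}$$

Put $S=(\mu-\lambda_1)/\delta$. There are three kinds of cubes.

i) *Shallow cubes*, $S<-A$. Dropping the interaction gives $\pi_B\le2T\sum_ie^{(\mu+\tau\delta-\lambda_i)/T}$. By Eqs. (5) and (7), their contribution is at most

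$$CL^d\delta N(\mu)\int_A^\infty e^{(1+\epsilon-1/\theta_0)t}dt ,$$

which is negligible for small $\epsilon$.

ii) *Exceptional cubes, and cubes with $S>A$.* By Lemma 1 and Eq. (7), their probability is $N(\mu)$ times a quantity smaller than any power of $1/R$. By Eq. (8), they are negligible too.

iii) *The remaining cubes*, $|S|\le A$. Lemma 3 applies, and $U=(1+o(1))u\delta$ by (a) and the sup bound. Keeping only the ground state for each $k$ bounds the partition function from below by $\sum_ke^{[k(S+\tau)\delta-\Delta_k]/T}$.

For an upper bound, put $\epsilon_1=R^{-1/4}$ and use, in the $k$-atom sector,

$$H-k\lambda_1\ge(1-\epsilon_1)\Delta_k+\epsilon_1\sum_i(h_i-\lambda_1).$$

This gives the same sum with $(1-\epsilon_1)\Delta_k$, multiplied by

$$\prod_{i\ge2}\big(1-e^{-\epsilon_1(\lambda_i-\lambda_1)/T}\big)^{-1}=1+O(e^{-cR^{3/4}}).$$

Since $W/\delta\ge cR^{1/2}\gg A$, terms with $k\ge2$ and $kU>W$ are at most $e^{-ckR^{1/2}/\theta}$, both in these sums and in $\zeta$. Hence $\pi_B/\delta$ lies between

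$$\zeta\big(S+\tau,(1\pm o(1))u,\theta\big)\mp e^{-cR^{1/2}}.$$

The additive error is negligible, because $\Pr(S\ge-A)\le Ce^{2A}L^dN(\mu)$.

By Eq. (5) and Lemmas 1 and 2, for each fixed $s$,

$$\frac{\Pr(S\ge s)}{L^dN(\mu)}\to e^{-s}.\tag{11}$$

Now integrate by parts in $s$. Convexity gives $0\le\partial_s\zeta(s)\le\zeta(s+1)$, so Eqs. (7) and (9) dominate the integrand, divided by $1+1/u$, uniformly in $u$ and $\theta$. Dominated convergence yields Eq. (10).

By Eq. (6), $p(\mu+\tau\delta)=(1+o(1))\,\delta N(\mu)e^\tau F$ for $|\tau|\le1$. The finite-volume pressure is convex in $\mu$, so the density lies between the difference quotients at $\pm\tau$. Letting $\tau\to0$ after $\mu\to0$ proves Eq. (3). ∎

**Proof of Theorem 2.** Apply $I$ to a ground state of a large sample. The operators

$$H_\alpha-(\mu+\eta)\hat n_\alpha+\pi_{B_\alpha}(\mu+\eta)$$

are non-negative. By Eqs. (4), (6) and (10), their mean value per cube is $o(L^d\delta N(\mu))$.

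Fix $\epsilon>0$. Discard the exceptional cubes, those with $S>1/\epsilon$, and those with $S$ within $\epsilon$ of a non-negative multiple of $u$. By Eq. (11), their probability is at most $(C\epsilon+o(1))L^dN(\mu)$.

In every other cube, any atom number other than $k_*=\#\{j\ge0:ju<S\}$ costs at least $\epsilon\delta/2$. This is Lemma 3 for $S>0$, and follows from $v\ge0$ for $S<0$. By Markov's inequality, a wrong number has probability $o(L^dN(\mu))$. Letting $\epsilon\to0$, Eq. (11) shows that

$$\Pr(\hat n_\alpha=k)=L^dN(\mu)\left[e^{-(k-1)u_*}-e^{-ku_*}+o(1)\right].$$

The map $I$ assigns an atom at $x$ to cube $\alpha$ with probability $\chi_\alpha(x)^2$. Thus $\hat n_\alpha$ equals the count in the corresponding grid cube of side $L-\ell$, unless an atom lies in an overlap layer. Averaged over the offset, this has probability $O(\rho L^{d-1}\ell)=o(L^dN(\mu))$. ∎

**Proof of Theorem 3.** Put $\rho_{\rm cl}=\int e^{(\mu-E)/T}dN(E)$. Iterating Lemma 2 gives $N(\mu+t\delta)\ge ce^{(1-\epsilon)t}N(\mu)$ for $0\le t\le c_\epsilon\Omega$. Choose $\epsilon<1-1/\theta_1$. Then $\rho_{\rm cl}\ge e^{-t/\theta_1}N(\mu+t\delta)$, and taking $t=c_\epsilon\Omega$ gives $\rho_{\rm cl}\ge e^{c\Omega}N(\mu)$.

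Let $Q=\sum_ie^{(\mu+\tau\delta-\lambda_i)/T}$, with $|\tau|\le2$. By Eq. (5), $\mathbb E\,Q=(1+o(1))L^de^{\tau/\theta}\rho_{\rm cl}$.

Cubes with $S\ge-A$ contribute at most $R^Ce^{2A}N(\mu)$ to both $\mathbb E\,\pi_B$ and $\mathbb E\,Q$. This follows from Eqs. (7) and (8) and from $Q\le R^Ce^{S/\theta}$. Their contribution is therefore negligible.

In the other cubes, $Q\le R^Ce^{-A/\theta_2}=o(1)$. Keeping only the states with at most one atom gives $\pi_B\ge T\ln(1+Q)$. Dropping the interaction gives $\pi_B\le(1+o(1))TQ$. Hence $p(\mu+\tau\delta)=(1+o(1))Te^{\tau/\theta}\rho_{\rm cl}$ for $|\tau|\le1$, and convexity gives the density. ∎

## Further directions

Equation (3) reduces the many-body problem to the one-body function $N$. In 1D, $N(\mu)=\nu e^{-2\nu r}/(e^{\pi\nu/\sqrt\mu}-1)$, so the equation of state is fully explicit. In 2D and 3D, we have not determined the prefactor of $N$, and the ratio $\rho/N(\mu)$ does not require it. Our argument gives no rate for the $o(1)$ terms and leaves out the window around $\theta=1$. It also says nothing about transport or the decay of phase coherence.

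The most natural extension is to speckle potentials. Box 3 uses only a spectral gap and the size of the ground-state orbital, whereas Boxes 1 and 2 rely on Poisson statistics. We expect the same function $F$ whenever the wells are isolated and the tail is locally exponential, but have not proved it. Tuning $a_s$ with a Feshbach resonance and counting atoms well by well could then reveal the geometric law of Theorem 2.
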